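\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZT}{\ZZ/2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Intrinsic harmonicity of $\ZT$ closed $1$-forms]{Intrinsic harmonicity of $\ZT$ closed $1$-forms:\\ the full criterion and its localization}
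\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\ZT$ closed $1$-form on a closed oriented manifold is harmonic for some metric if and only if it is transitive and is harmonic for some metric near its zeros and singular points. This removes the $\star$-exactness hypothesis from a theorem of Chen, He and Yan. We show that this hypothesis can fail for harmonic forms. We then determine when it is enough to check harmonicity near each point separately. It is enough in dimensions two and three, with no regularity or nondegeneracy assumption. It is not enough in any dimension $n\ge4$, even for single-valued forms.
\end{abstract}

\maketitle

\section{Introduction}

A $\ZT$ closed $1$-form on a closed manifold $M^n$ is a closed $1$-form $v$ with values in a flat real line bundle $\I$. It is defined off a closed set $\Sl$ of Hausdorff dimension at most $n-2$, and $v$ and $\nabla v$ are square integrable. If $v$ is also coclosed, it is a $\ZT$ harmonic $1$-form. Such forms appear as limits in gauge theory; see Taubes \cite{Tau}. We write $\Al$ for the \emph{total zero set}, the union of $\Sl$ and the zeros of $v$.

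Many recent examples were found by constructing the closed form first and choosing the metric afterwards \cite{Che,CHY,CHS,CH}. One calls $v$ \emph{intrinsically harmonic} if some smooth metric on $M$ makes it harmonic. Chen, He and Yan posed the following problem.

\begin{question}[{\cite[Question 1.1]{CHY}}]
Which $\ZT$ closed $1$-forms are intrinsically harmonic?
\end{question}

For single-valued forms with Morse zeros, Calabi \cite{Cal} showed that the answer is \emph{transitivity}: every point outside $\Al$ lies on a loop transverse to $\ker v$. After work of Latschev \cite{Lat}, Volkov \cite{Vol} treated arbitrary single-valued forms. One must then add the condition that $v$ be \emph{locally intrinsically harmonic}, that is, harmonic for a metric on a neighborhood of the whole of $\Al$.

In the $2$-valued case, \cite[Theorem 1.2]{CHY} proves that these two conditions suffice if $v$ is also \emph{locally $\star$-exact}. This means that the neighborhood and its metric can be chosen so that $\star v$ is exact there.

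\subsection{The full criterion}
Our first result removes the third condition.

\begin{theorem}\label{thm:A}
Let $(v,\Sl,\I)$ be a $\ZT$ closed $1$-form on a closed oriented manifold. Then $v$ is intrinsically harmonic if and only if it is locally intrinsically harmonic and transitive. In that case, any metric near $\Al$ that makes $v$ harmonic agrees, on a smaller neighborhood of $\Al$, with a global metric that does so.
\end{theorem}

Volkov's proof consists in showing that $\star$-exactness is automatic for single-valued forms. For $2$-valued forms it is not, so Theorem~\ref{thm:A} covers strictly more forms than \cite[Theorem 1.2]{CHY}.

\begin{proposition}\label{prop:flux}
For every $n\ge3$ there is a $\ZT$ harmonic $1$-form on a closed oriented Riemannian $n$-manifold that is not locally $\star$-exact.
\end{proposition}

The proof of Theorem~\ref{thm:A} is nevertheless short. One needs only a closed extension of $\star v$, and the obstruction to finding one lies in $H^n_c(M\setminus\Al;\I)$.

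\subsection{Localizing the criterion}
Local intrinsic harmonicity is not really a local condition. It asks for one metric along all of $\Al$, where the equation for the metric degenerates, and $\Al$ can be very irregular \cite{CH}. We call $v$ \emph{pointwise intrinsically harmonic} if each point of $\Al$ has a neighborhood with a metric making $v$ harmonic. No compatibility between these metrics is required. One would like a criterion that involves only this condition on germs and the dynamics of the foliation. We determine the dimensions in which it holds.

\begin{theorem}\label{thm:B}
A $\ZT$ closed $1$-form on a closed oriented manifold of dimension $2$ or $3$ is intrinsically harmonic if and only if it is pointwise intrinsically harmonic and transitive.
\end{theorem}

\begin{theorem}\label{thm:C}
For every $n\ge4$ there is a smooth single-valued closed $1$-form on a closed oriented $n$-manifold that is transitive and pointwise intrinsically harmonic, but not intrinsically harmonic.
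\end{theorem}

Thus the local condition in Theorem~\ref{thm:A} can be weakened to the pointwise one exactly when $n\le3$. In dimension three, Theorem~\ref{thm:B} also strengthens Volkov's theorem for single-valued forms.

Call $p\in\Al$ a \emph{model point} if $v=d\Re(z^\kappa)$ in some smooth coordinates $(t,z)\in\RR^{n-2}\times\CC$ centered at $p$, with $\kappa\in\{\frac32,2,\frac52,\dots\}$. We show that local metrics can be patched along model points in every dimension. This gives Calabi's theorem in its original form for a natural class of $2$-valued forms.

\begin{corollary}\label{cor:calabi}
Suppose that every point of $\Al$ is a model point or a Morse zero. Then $v$ is intrinsically harmonic if and only if it is transitive.
\end{corollary}

For Theorem~\ref{thm:B} we need enough model points to cut $\Al$ into small pieces. A dense set of them would not do. By a \emph{continuum} we mean a compact connected set with more than one point.

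\begin{theorem}\label{thm:reg}
Let $v$ be a nonzero $\ZT$ harmonic $1$-form on a connected smooth Riemannian $3$-manifold. Then every continuum in $\Al$ contains a model point.
\end{theorem}

The closest earlier results are the following. Taubes \cite{Tau} proved that a dense open part of the branching set is a $C^1$ curve. Krummel \cite{Kru} proved that branch sets of constant frequency are analytic for the Euclidean metric. Li, Parise and Zhang \cite{LPZ} proved smoothness of the branching set of a $\ZT$ harmonic spinor near points of frequency $\frac12$.

\section{Background on $\ZT$ closed $1$-forms}

We follow the conventions of \cite{CHY}. Manifolds are connected, oriented and of dimension $n\ge2$. Metrics are smooth, also along $\Sl$. The bundle $\I\to M\setminus\Sl$ has structure group $\{\pm1\}$, and $v$ is smooth on $M\setminus\Sl$. The singular set is minimal, in the sense that $(\I,v)$ does not extend smoothly to a neighborhood of any point of $\Sl$. The criteria above are trivial for $v\equiv0$, so we assume $v\not\equiv0$.

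A path in $M\setminus\Al$ is \emph{positive} if $v$ is positive on its velocity for some trivialization of $\I$ along it. The form $v$ is \emph{transitive} if every point of $M\setminus\Al$ lies on an embedded positive loop. We use the following result of Chen, He and Yan.

\begin{theorem}[{\cite[Theorem 3.5]{CHY}}]\label{thm:nec}
Every $\ZT$ harmonic $1$-form on a closed Riemannian manifold is transitive.
\end{theorem}

This gives the ``only if'' parts of Theorems~\ref{thm:A} and~\ref{thm:B} and of Corollary~\ref{cor:calabi}.

\begin{lemma}\label{lem:basic}
If $v$ is pointwise intrinsically harmonic, then $\dim_{\mathcal H}\Al\le n-2$, the set $M\setminus\Al$ is connected, and $|v|\in L^q(M)$ for some $q>2$.
\end{lemma}

\begin{proof}
A closed set of zero $(n-1)$-dimensional measure does not disconnect $M$ and is removable for Sobolev functions. The points of $M\setminus\Sl$ where $v$ vanishes to infinite order form a relatively closed set. This set is open by strong unique continuation, so it is empty. The zero set of a nontrivial harmonic $1$-form has dimension at most $n-2$ \cite{Bar}, and the first two claims follow. Kato's inequality gives $|v|\in W^{1,2}(M)$, and Sobolev embedding gives the third.
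\end{proof}

For $n\ge3$, the formula $\sigma=\sqrt{\det g}\,g^{-1}$ is a bijection from metrics to positive definite symmetric tensor densities, which we call \emph{conductivities}. A closed form $v$ is $g$-harmonic exactly when
\begin{equation}\label{eq:div}
\dv(\sigma v)=\p_i(\sigma^{ij}v_j)=0.
\end{equation}
This equation is linear in $\sigma$. In coordinates $(t,z)$, a possibly $2$-valued function is called \emph{flat} if it and all its derivatives are locally $\mathcal O(|z|^k)$ for every $k$.

\section{Transitivity and extension of the Hodge dual}

In this section we prove Theorem~\ref{thm:A}. The next lemma takes the place of $\star$-exactness.

\begin{lemma}\label{lem:extend}
Let $v$ be harmonic for a metric $g_U$ on a neighborhood $U$ of $\Al$. Then there is a closed $\I$-valued $(n-1)$-form $\omega_1$ on $M\setminus\Sl$ that equals $\star_{g_U}v$ near $\Al$.
\end{lemma}

\begin{proof}
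Put $X=M\setminus\Al$ and choose $\phi\in C_c^\infty(U)$ equal to $1$ near $\Al$. The form $e=d\phi\wedge\star_{g_U}v$ has compact support in $X$. We claim that $[e]=0$ in $H^n_c(X;\I)$.

By Poincar\'e duality, the dual of this space is $H^0(X;\I)$. Since $X$ is connected, it vanishes if $\I|_X$ is nontrivial. If $\I|_X$ is trivial, we must show that $\int_Xe=0$. By Stokes' theorem this integral is independent of $\phi$. Let $q'<2$ be conjugate to the exponent $q$ of Lemma~\ref{lem:basic}. We can cover $\Al$ by finitely many balls whose radii make $\sum r_i^{n-q'}$ arbitrarily small. Hence $\|d\phi\|_{L^{q'}}$ can be made arbitrarily small, and H\"older's inequality gives $\int_Xe=0$.

So $e=d\eta$ with $\eta$ compactly supported in $X$. Take $\omega_1=\phi\star_{g_U}v-\eta$.
\end{proof}

The rest is Calabi's construction \cite{Cal}, as used in \cite{Vol,CHY}. A \emph{positive tube} is an embedded copy of $S^1\times\overline D{}^{n-1}$ in $M\setminus\Al$ whose circles $S^1\times\{x\}$ are all positive. Every embedded positive loop is the core of a positive tube.

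\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $v$ be transitive, and let $\omega_1$ be as above, with $\omega_1=\star_{g_U}v$ on an open set $U'\supset\Al$. On a positive tube $\I$ is trivial. Pulling back a bump form from $D^{n-1}$ gives a closed $\I$-valued $(n-1)$-form $\psi$ supported in the tube, with $v\wedge\psi\ge0$ and with strict inequality near the core. A finite sum $\omega_2$ of such forms satisfies $v\wedge\omega_2>0$ on the compact set $M\setminus U'$. For large $\Lambda$, the closed form $\omega=\omega_1+\Lambda\omega_2$ satisfies $v\wedge\omega>0$ on $M\setminus\Al$ and equals $\star_{g_U}v$ near $\Al$.

Let $g_0$ be a metric on $M$ equal to $g_U$ near $\Al$. Over $M\setminus\Al$, let $\pi$ be the projection onto $\ker v$ along the line $\ker\omega$, and set
\[
g=|v|_{g_0}^{-2}\,v\otimes v+c^2g_0(\pi\,\cdot,\pi\,\cdot).
\]
Then $\star_gv$ is a positive multiple of $\omega$, proportional to $c^{n-1}$. So a unique smooth function $c>0$ gives $\star_gv=\omega$. Near $\Al$ we have $c=1$ and $g=g_U$, so $g$ extends smoothly to $M$.
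\end{proof}

\section{Patching local metrics}

In this section we deduce Theorem~\ref{thm:B} from Theorem~\ref{thm:reg}. Patching solutions of \eqref{eq:div} by a partition of unity leaves an error of the form $b\cdot v$. Near a model point such an error can be removed.

\begin{lemma}\label{lem:solve}
Let $f=\Re(z^\kappa)$ on $T\times D\subset\RR^{n-2}\times\CC$, where $D$ is a disk centered at $0$, and let $b$ be a smooth vector field. There is a smooth symmetric tensor $\tau$, with components only in the $z$-plane and vanishing on $\{z=0\}$, such that $\dv(\tau\,df)=b\cdot df$.
\end{lemma}

\begin{proof}
Write $b\cdot df=\Re(\beta z^{\kappa-1})$ with $\beta$ smooth. For a complex function $\mu$, let $\tau_\mu$ be the symmetric map $\xi\mapsto\mu\bar\xi$ of the $z$-plane. Since $\nabla f=\kappa\bar z^{\kappa-1}$,
\[
\tau_\mu df=\kappa\mu z^{\kappa-1},\qquad \dv(\tau_\mu df)=2\kappa\,\Re\,\p_z(\mu z^{\kappa-1}).
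\]
For $\mu=c(t)z^{i+1}\bar z^j$, the divergence is $2\kappa(i+\kappa)\Re(c\,z^i\bar z^jz^{\kappa-1})$. We can therefore match the Taylor series of $\beta$ term by term. Borel's lemma gives a smooth $\mu$, vanishing on $\{z=0\}$, such that $h=b\cdot df-\dv(\tau_\mu df)$ is flat.

The vector field $Y=z\int_0^1h(t,sz)\,s\,ds$ is flat and has divergence $h$. The function $\mu'=Y/(\kappa z^{\kappa-1})$ is single-valued and flat, hence smooth. Take $\tau=\tau_{\mu+\mu'}$.
\end{proof}

\begin{proposition}\label{prop:patch}
Let $n\ge3$ and let $v$ be pointwise intrinsically harmonic. Suppose that the set $\mathcal B\subset\Al$ of points that are not model points is totally disconnected. Then $v$ is locally intrinsically harmonic.
\end{proposition}

\begin{proof}
The set $\mathcal B$ is compact, so it is a finite disjoint union of compact sets of arbitrarily small diameter. We can thus cover $\Al$ by finitely many open sets carrying conductivities $\sigma_i$ that solve \eqref{eq:div}, and choose a subordinate partition of unity $\{\phi_i\}$ near $\Al$ that is locally constant near $\mathcal B$. Put $\sigma=\sum\phi_i\sigma_i$. Then
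\[
\dv(\sigma v)=b\cdot v,\qquad b=\sum\sigma_i\,d\phi_i,
\]
and $b$ vanishes near $\mathcal B$.

Near $\Al$ we can write $b$ as a finite sum $\sum b_j$, with $b_j$ compactly supported in a model chart $T_j\times D_j$. Lemma~\ref{lem:solve} gives a solution $\tau_j$ for each $b_j$. Multiply it by a function in $C_c^\infty(T_j)$ equal to $1$ on the projection of $\supp b_j$. This preserves the equation, because $\tau_j$ has no $t$-components. Then cut it off in $z$, away from $z=0$. The sum $\tau$ of the resulting tensors is smooth, vanishes on $\Al$, and satisfies $\dv(\tau v)=b\cdot v$ near $\Al$. So $\sigma-\tau$ is positive definite and solves \eqref{eq:div} near $\Al$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, it suffices to show that the pointwise condition implies the local one.

Let $n=2$. For a local harmonic metric, the quadratic differential $(v^{1,0})^2$ lies in $W^{1,1}$ and is holomorphic off $\Sl$. It is therefore holomorphic. So $\Al$ is finite, and we use disjoint disks around its points.

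Let $n=3$. Every continuum contains arbitrarily small continua. Theorem~\ref{thm:reg}, applied with the local metrics, shows that $\mathcal B$ contains no continuum. Hence Proposition~\ref{prop:patch} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:calabi}]
Transitivity excludes Morse zeros of index $0$ or $n$. Near any other Morse zero, and near a model point, $v$ is harmonic for a flat metric. Apply Proposition~\ref{prop:patch} and Theorem~\ref{thm:A}, or Theorem~\ref{thm:B} if $n=2$.
\end{proof}

\section{Model points in dimension three}

In this section we prove Theorem~\ref{thm:reg}. We first find, in any continuum, a point near which all blow-ups are cylindrical. We then show that such a point is a model point. The statement is local, so we work in a chart in which $g$ is close to the Euclidean metric. We regard $v$ as a map to $\RR^3/\{\pm1\}$, and $|v-w|$ denotes distance in this quotient.

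\subsection{Continuity and frequency}
The definition in \cite{CHY} does not include the continuity of $|v|$ assumed in \cite{Tau}. We obtain it by comparison with Almgren's Dirichlet minimizers. We use the $2$-valued Sobolev theory of \cite{DS}: existence of minimizers, Morrey's lemma, density of Lipschitz maps in $W^{1,2}$, and the following estimate \cite[Proposition 3.10]{DS}. There is a constant $c<1$ such that a minimizer on a ball $B_r\subset\RR^3$ has energy at most $cr$ times the energy of its trace on $\p B_r$.

\begin{lemma}\label{lem:holder}
The map $v$ is H\"older continuous and vanishes exactly on $\Al$. Its H\"older norm on a ball is bounded by a constant times its $L^2$ norm on a larger ball, uniformly for metrics that are $C^2$-close to a given one.
\end{lemma}

\begin{proof}
For a map $w$ to $\RR^3/\{\pm1\}$ we have the Euclidean identity
\[
|Dw|^2=|\operatorname{curl}w|^2+(\dv w)^2+J(w),\qquad J(w)=\p_iw_j\,\p_jw_i-(\dv w)^2.
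\]
If $w\in W^{1,2}$ has compact support, then $\int J(w)=0$. By density it suffices to check this for Lipschitz $w$, and then for $(1-\epsilon/|w|)_+w$. This last map has local Lipschitz branches. For such maps $J(w)$ is the divergence of the single-valued field $w_j\p_jw-w\dv w$.

The map $v$ lies in $W^{1,2}$ because $\Sl$ is removable. Choose affine coordinates in which $g$ is Euclidean at a given point, and let $B_r$ be centered there. Let $w$ be a minimizer on $B_r$ with the same trace as $v$. The average of its two values is harmonic with zero trace, so $w$ maps to $\RR^3/\{\pm1\}$. Extending both maps by a cutoff of $v$, we get $\int_{B_r}J(v)=\int_{B_r}J(w)\le\int_{B_r}|Dw|^2$.

We have $\operatorname{curl}v=0$, $|\dv v|\le C(r|Dv|+|v|)$ and $v\in L^6$. So $D(r)=\int_{B_r}|Dv|^2$ satisfies
\[
D(r)\le c'rD'(r)+Cr^2\|v\|_{W^{1,2}}^2
\]
for almost all small $r$, with a fixed $c'\in(\frac12,1)$. Integration gives $D(r)\le Cr^{1/c'}\|v\|^2_{W^{1,2}}$, and Morrey's lemma gives a H\"older bound.

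Near a point where the continuous map $v$ is nonzero, it has a single-valued weakly harmonic branch, which is smooth. By minimality such a point is not in $\Sl$. Finally, the interior $W^{1,2}$ norm is controlled by the $L^2$ norm \cite[Lemma 2.2]{Tau}.
\end{proof}

The results of \cite{Tau} now apply. Using geodesic balls, put
\[
H(p,r)=r^{-2}\int_{\p B_r(p)}|v|^2,\qquad N(p,r)=\frac1{rH(p,r)}\int_{B_r(p)}|\nabla v|^2.
\]
By \cite[Sections 2 and 3]{Tau} (see also \cite[Sections 3 and 4]{Zha}), $H$ is positive, $N$ is locally bounded, and locally uniformly in $p$,
\begin{equation}\label{eq:freq}
r\p_r\log H=2N+\mathcal O(r),\qquad
r\p_rN\ge\frac2{r^2H}\int_{\p B_r(p)}|r\nabla_rv-Nv|^2-Cr.
\end{equation}
Hence $N(p)=\lim_{r\to0}N(p,r)$ exists and is upper semicontinuous. It is positive on $\Al$ by Lemma~\ref{lem:holder}.

\subsection{Cylindrical points}
From now on balls are coordinate balls. For $p\in\Al$ put
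\[
h(p,r)=\sup_{B_r(p)}|v|,\qquad v_{p,r}(y)=\frac{v(p+ry)}{h(p,r)},\qquad \Al_{p,r}=\frac{\Al-p}r.
\]
Given $\kappa\in\{\frac32,2,\dots\}$ and a complex function $W$, write $\omega_W=d\Re(W^\kappa)$. A nonzero real-linear map $\ell:\RR^3\to\CC$ is \emph{null at $q$} if $g_q(d\ell,d\ell)=0$, where $g_q$ is extended complex bilinearly. Its kernel is then a line.

\begin{definition}
A point $q\in\Al$ is \emph{cylindrical of order $\kappa$} if the following holds whenever $p_j\in\Al$, $p_j\to q$ and $r_j\to0$. Along a subsequence, and for some $\ell$ null at $q$, we have $v_{p_j,r_j}\to\omega_\ell$ locally uniformly and $\Al_{p_j,r_j}\to\ker\ell$ locally in Hausdorff distance.
\end{definition}

\begin{lemma}\label{lem:cyl}
Every continuum in $\Al$ contains a cylindrical point.
\end{lemma}

\begin{proof}
\emph{Step 1: Blow-ups along a continuum.} Let $K\subset\Al$ be a continuum. By semicontinuity, the continuity points of $N|_K$ are dense in $K$. Let $q$ be one of them, put $\alpha=N(q)$, and let $p_j\in K$ tend to $q$ and $r_j\to0$. We claim that a subsequence of $v_{p_j,r_j}$ converges to some $\omega_\ell$, with $\ell$ null at $q$ and $\kappa=\alpha+1$.

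By \eqref{eq:freq}, $N(p_j,\lambda r_j)\to\alpha$ for every $\lambda>0$. By \eqref{eq:freq} and Lemma~\ref{lem:holder}, a subsequence converges locally uniformly to some $w\not\equiv0$. On $\{w\ne0\}$ the convergence is smooth, and integrating \eqref{eq:freq} gives $y\cdot\nabla w=\alpha w$ there.

As $K$ is connected, it has points at distance $r_j$ from $p_j$. The same argument at these points gives $(y-a)\cdot\nabla w=\alpha w$ for a unit vector $a$. Thus $w$ is invariant along $a$. Since $w$ is closed, the function $w(a)$ is locally constant on $\{w\neq0\}$, and it vanishes because it is homogeneous of degree $\alpha>0$.

So $w$ descends to a plane. On a maximal sector where it is nonzero, it equals $d\Re(\ell^{\alpha+1})$ with $\ell$ null at $q$. The norm of this form does not tend to zero along a boundary ray, so $w$ is nonzero on the whole punctured plane. As $w$ is well defined up to sign, $2\alpha\in\ZZ$. This proves the claim.

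\smallskip\noindent\emph{Step 2: Choice of the point.} Fix a small $\epsilon>0$. By Step 1, the given continuum contains a continuum $K$, of diameter $\delta$ say, with the following property. For all $p\in K$ and $r\le10\delta$, the set $\Al\cap B_r(p)$ lies within $\epsilon r$ of a line through $p$.

In each annulus $B_{2r}(p)\setminus B_{r/2}(p)$, the set $K$ therefore lies in two narrow opposite cones. Following these cones as $r$ varies splits $K\setminus\{p\}$ into disjoint relatively open sets $K^\pm$. Since $K$ is connected, so are $K^\pm\cup\{p\}$.

Choose $a,b\in K$ with $|a-b|=\delta$. Let $K^\circ$ be the set of $p\in K$ at distance greater than $\delta/3$ from both. It is nonempty and open in $K$. For $p\in K^\circ$ the points $a$ and $b$ lie on different sides, since otherwise $|a-b|\le\frac23\delta+\mathcal O(\epsilon\delta)$. Consequently both $K^+$ and $K^-$ meet $\p B_r(p)$ for every $r\le\delta/3$.

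It follows that $\Al=K$ near $K^\circ$. Indeed, suppose that $x\in\Al\setminus K$ has a nearest point $p\in K$ that lies in $K^\circ$, and put $r=|x-p|$. Then $x$ is within $\mathcal O(\epsilon r)$ of $K\cap\p B_r(p)$, a contradiction.

Now let $q\in K^\circ$ be a continuity point of $N|_K$. Step 1 gives the convergence of the forms. Limit points of $\Al_{p_j,r_j}$ lie in $\ker\ell$. Every point of $\ker\ell$ is a limit, because both sides meet every small sphere. So $q$ is cylindrical.
\end{proof}

\subsection{Cylindrical points of integer order}

\begin{lemma}\label{lem:integer}
A cylindrical point $q$ of order $\kappa\in\ZZ$ is a model point.
\end{lemma}

\begin{proof}
At all its points near $q$ and at all small scales, $\Al$ is as close to a line as we wish. Reifenberg's theorem \cite[Theorem 1.1]{DT} then gives, for small $r$, a line $L$ through $q$ and a homeomorphism $\Psi$ of $\RR^3$, moving points by at most $r/100$, such that $\Al\cap B_r(q)=\Psi(L)\cap B_r(q)$. The fundamental group of $\Psi(B_{r/2}(q))\setminus\Al$ is generated by a circle of radius $r/4$ about $L$. Along this circle the rescaled form is close to the single-valued nonvanishing form $\omega_\ell$. So $\I$ has trivial monodromy near $q$, and $v=du$ there for a smooth harmonic function $u$ with $u(q)=0$.

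The leading Taylor term of $u$ at $q$ is $\Re(z^\kappa)$ in suitable linear coordinates $(t,z)$. At every $p\in\Al$ near $q$, the form $du$ vanishes to order exactly $\kappa-1$, because $h(p,2r)/h(p,r)\to2^{\kappa-1}$ as $(p,r)\to(q,0)$. Thus $\Al$ lies in the smooth arc $\{\p_z^{\kappa-1}u=0\}$. It equals this arc near $q$, since blowing up at endpoints of gaps would contradict the Hausdorff convergence.

Choose new coordinates with $\Al=\{z=0\}$ and $g(dz,dz)=0$ along $\Al$. Suppose that the lowest term of $g(dz,dz)$ in $(z,\bar z)$ is $R$, of degree $k\ge1$. It is removed by replacing $z$ by $z+Q$, where $Q$ has degree $k+1$ and $2g(dz,d\bar z)|_{\Al}\,\p_{\bar z}Q=-R$. By Borel's lemma we may therefore assume that $g(dz,dz)$ is flat.

Consider formal series in $z,\bar z$ with coefficients smooth in $t$. On these, $\Delta_g$ has no $\p_z^2$ or $\p_{\bar z}^2$ term. It maps multiples of $z^\kappa$ to multiples of $z^{\kappa-1}$. It equals $c(t)\p_z\p_{\bar z}$, with $c>0$, plus terms that lower the degree by at most one. Solving degree by degree, we see that for $k\ge\kappa$ each $a(t)z^k$ is the lowest term of a formal harmonic series divisible by $z^\kappa$.

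The lowest term of any real formal harmonic series has the form $\Re(a(t)z^k)$. Subtracting the real parts of the series just constructed from $u$, one degree at a time, we obtain $u=\Re(z^\kappa\Phi)+E$ with $\Phi$ smooth, $\Phi(q)\ne0$ and $E$ flat. Then $u=\Re(W^\kappa)$ for the smooth coordinate
\begin{equation}\label{eq:absorb}
W=z\,(\Phi+z^{-\kappa}E)^{1/\kappa}.
\end{equation}
So $q$ is a model point.
\end{proof}

\subsection{Cylindrical points of half-integer order}
Now fix $\kappa\notin\ZZ$. We approximate $v$ to every order by forms $\omega_W$ with $W$ polynomial. The argument is a blow-up in the style of Simon's proof of the Schauder estimates \cite{Sim}.

Let $\Pl_m$ be the space of complex polynomials of degree at most $m$ on $\RR^3$. Let $G$ be the finite group generated by complex conjugation and multiplication by $2\kappa$-th roots of unity. Its action on $W$ preserves $\omega_W$.

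Square roots of polynomials that are distinct modulo squares are linearly independent over the rational functions. For null $\ell$, the polynomials $1,\ell,\bar\ell$ are distinct modulo squares. This gives two facts on any closed ball disjoint from $\ker\ell$.
\begin{enumerate}
\item[(a)] If $W\in\Pl_m$ and $\omega_W=\omega_\ell$, then $W\in G\ell$.
\item[(b)] The maps $Q\mapsto\Re(\ell^{\kappa-2}Q)$ and $Q\mapsto\kappa\,d\Re(\ell^{\kappa-1}Q)$ are injective on $\Pl_m$. The second is the derivative of $W\mapsto\omega_W$ at $\ell$, so $W\mapsto\omega_W$ is bi-Lipschitz near $\ell$.
\end{enumerate}

Put $\Omega_{p,r}=\{y\in B_1:\dist(y,\Al_{p,r})>\frac18\}$. For $m\ge1$ define the excess
\[
E_m(p,r)=\min\Big\{\sup_{\Omega_{p,r}}|v_{p,r}-\omega_W|:\ W\in\Pl_m,\ \sup_{B_1}|W|\le2\Big\}\le1.
\]
For a minimizer $W$, put
\[
W_{p,r}(x)=\rho(p,r)\,W\Big(\frac{x-p}r\Big),\qquad \rho(p,r)=\big(r\,h(p,r)\big)^{1/\kappa}.
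\]
Then $|v-\omega_{W_{p,r}}|\le h(p,r)E_m(p,r)$ on $p+r\Omega_{p,r}$.

Let $q$ be cylindrical of order $\kappa$, and consider a blow-up sequence at $q$ with limit $\omega_\ell$. As $g$ is nearly Euclidean, $\sup_{B_1}|\ell|\le\frac32$. So the excess tends to zero, and by (a) the minimizers tend to $\ell$ modulo $G$. Applying (b) on a ball common to the two regions, and arguing by contradiction along sequences, we obtain, modulo $G$,
\begin{equation}\label{eq:compare}
\sup_{B_r(p)}|W_{p,r}-W_{p',r'}|\le C\rho(p,r)\big(E_m(p,r)+E_m(p',r')\big).
\end{equation}
This holds for $p,p'\in\Al$ near $q$ and small $r$, whenever $|p-p'|\le r$ and $2r\le r'\le4r$.

Let $(D_m)$ be the following statement: for each $s\in(m-1,m)$ there is a constant $C$ such that $E_m(p,r)\le Cr^s$ for all $p\in\Al$ near $q$ and all small $r$.

\begin{lemma}\label{lem:jets}
Suppose that $(D_1)$ and $(D_m)$ hold at $q$, and let $s\in(m-1,m)$. Then $\rho(p,r)\asymp r$ and $|v|\asymp\dist(\cdot,\Al)^{\kappa-1}$ near $q$. Moreover, for $p\in\Al$ near $q$ there are uniformly bounded $W^m_p\in\Pl_m$, vanishing at $p$ and uniformly of rank two there, such that, modulo $G$,
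\begin{gather}
\sup_{B_r(p)}|W^m_p-W_{p,r}|+\sup_{B_r(p)}|W^m_p-W^m_{p'}|\le Cr^{s+1}\quad\text{if }|p-p'|\le r,\label{eq:whitney}\\
|v-\omega_{W^m_p}|\le Cr^{\kappa-1+s}\quad\text{on }p+r\Omega_{p,r}.\label{eq:approx}
\end{gather}
\end{lemma}

\begin{proof}
For $m=1$ we have $|dW_{p,r}|\asymp\rho(p,r)/r$, and \eqref{eq:compare} gives $|dW_{p,r}-dW_{p,2r}|\le Cr^s|dW_{p,r}|$. Multiplying over dyadic scales shows that $\rho(p,r)\asymp r$. If $p\in\Al$ is nearest to $x$ and $r=2|x-p|$, then $|v(x)|\asymp h(p,r)\asymp r^{\kappa-1}$, because $q$ is cylindrical.

For any $m$, \eqref{eq:compare} now shows that the $k$-th derivatives of $W_{p,r}-W_{p,2r}$ at $p$ are $\mathcal O(r^{s+1-k})$. This is summable over dyadic $r$ for $k\le m$. Let $W_p^m$ be the limit as $r\to0$. Summation and \eqref{eq:compare} give \eqref{eq:whitney}, and \eqref{eq:approx} follows. The rescaled minimizers are close to null linear maps, which gives the claims about the value and the rank at $p$.
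\end{proof}

\begin{lemma}\label{lem:decay}
The statement $(D_m)$ holds for all $m\ge1$ at every cylindrical point $q$ of order $\kappa$.
\end{lemma}

\begin{proof}
We use induction on $m$. Fix $s\in(m-1,m)$.

\smallskip\noindent\emph{Step 1: Choice of a sequence.} For small $R,\theta>0$, put $d(p)=R-|p-q|$ and
\[
\Theta(R,\theta)=\sup\Big\{\frac{E_m(p,r)}{\max(\theta,r/d(p))^s}:\ p\in\Al\cap B_R(q),\ 0<r\le d(p)\Big\}<\infty.
\]
If this stays bounded as $\theta\to0$ for some $R$, we are done. Otherwise choose $R_j\to0$ and $\theta_j$ with $\Theta(R_j,\theta_j)\to\infty$. Choose $(p_j,r_j)$ attaining at least half of the supremum, and put $e_j=E_m(p_j,r_j)>0$. Then $e_j\to0$, $r_j/d(p_j)\to0$ and $r_j^s=o(e_j)$. For fixed $\lambda>0$ and $p_j'\in\Al$ with $|p_j'-p_j|=\mathcal O(r_j)$, we have
\begin{equation}\label{eq:envelope}
E_m(p_j',\lambda r_j)\le3e_j\max(1,\lambda)^s\quad\text{for large }j.
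\end{equation}
We may assume that $v_j=v_{p_j,r_j}\to\omega_\ell$ and that the minimizers $W_j$ tend to $\ell$. Choose linear coordinates $(t,z)$ with $z=\ell$ in which $g_q$ is a multiple of $dt^2+|dz|^2$. On compact sets off the axis $\{z=0\}$, match the signs of $v_j$ and $\omega_{W_j}$ and put
\[
w_j=(v_j-\omega_{W_j})/e_j.
\]
This is a closed form with the monodromy of $z^{1/2}$.

\smallskip\noindent\emph{Step 2: A bound for $w_j$.} Fix a point $a$ on the axis and $\lambda>0$, and put $\Lambda=1+|a|+\lambda$. Choose $p_j'\in\Al$ with $(p_j'-p_j)/r_j\to a$. Put
\[
W_j^{a,\lambda}(y)=W_{p_j',\lambda r_j}(p_j+r_jy)/\rho(p_j,r_j),
\]
normalized by $G$ so that it tends to $\ell$.

Join $B_\lambda(a)$ to $B_1(0)$ by a chain of balls. The radii first increase geometrically about $a$ to size comparable to $\Lambda$, and then decrease geometrically about $0$. By \eqref{eq:compare} and \eqref{eq:envelope}, a step at radius $\mu$ changes the polynomial by at most $Ce_j\mu\max(1,\mu)^s$ on the corresponding ball. The balls in the first part of the chain contain $B_\lambda(a)$. A step in the second part changes the polynomial on $B_\lambda(a)$ by at most $Ce_j\mu^{1+s}(\Lambda/\mu)^m$. Since $1+s>m$, summation gives
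\[
\sup_{B_\lambda(a)}|W_j^{a,\lambda}-W_j|\le Ce_j\Lambda^{1+s}\quad\text{for large }j.
\]
On the part of $B_\lambda(a)$ at distance at least $\lambda/4$ from the axis, \eqref{eq:envelope} also gives $|v_j-\omega_{W_j^{a,\lambda}}|\le Ce_j\lambda^{\kappa-1}\max(1,\lambda)^s$. The constants do not depend on $a$ or $\lambda$. Hence, locally uniformly off the axis,
\begin{equation}\label{eq:wbound}
\limsup_j|w_j(y)|\le C|z|^{\kappa-2}(1+|y|)^{1+s}.
\end{equation}

\smallskip\noindent\emph{Step 3: The limiting equation.} With $g_j(y)=g(p_j+r_jy)$ we have
\[
\dv_{g_j}w_j=-\frac\kappa{e_j}\Re(W_j^{\kappa-2}T_j),\qquad
T_j=W_j\Delta_{g_j}W_j+(\kappa-1)g_j(dW_j,dW_j).
\]
Choose $\gamma<1$ with $\gamma m>s$. We claim that $\p^kW_j=\mathcal O(r_j^{\gamma(k-1)})$ locally, for all $k\ge0$. This is clear for $m=1$. For $m\ge2$, induction gives $E_m(p_j,r_j)\le E_{m-1}(p_j,r_j)\le Cr_j^{\gamma(m-1)}$. By (b) and Lemma~\ref{lem:jets}, $W_j$ is then within $\mathcal O(r_j^{\gamma(m-1)})$ of the rescaling of $W^{m-1}_{p_j}$. The $k$-th derivatives of that rescaling are $\mathcal O(r_j^{k-1})$, and the claim follows.

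Since $\p^kg_j=\mathcal O(r_j^k)$, all derivatives of $T_j$ of order at least $m$ are $\mathcal O(r_j^{\gamma m})=o(e_j)$. So $T_j=T_j'+o(e_j)$ in $C^\infty_{\rm loc}$, with $T_j'\in\Pl_{m-1}$. The sequence $T_j'/e_j$ is bounded. Otherwise we could divide the equation by $|T_j'|/e_j$ and pass to a distributional limit using \eqref{eq:wbound}, contradicting (b).

By elliptic estimates, a subsequence of $w_j$ converges smoothly off the axis to a closed form $w$. Since the monodromy is $-1$, we have $w=d\varphi$, where $-2\varphi(y)$ is the integral of $w$ once around the circle about the axis starting at $y$. Thus
\begin{equation}\label{eq:phi}
|\varphi|\le C|z|^{\kappa-1}(1+|y|)^{1+s},\qquad \Delta\varphi=\Re(z^{\kappa-2}T),\quad T\in\Pl_{m-1}.
\end{equation}

\smallskip\noindent\emph{Step 4: A Liouville theorem.} We show that $\varphi=\kappa\Re(z^{\kappa-1}Q)$ for some $Q\in\Pl_m$. We have
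\[
\Delta(z^{\kappa-1+a}\bar z^{b+1}t^c)=z^{\kappa-2}\big(4(\kappa-1+a)(b+1)z^a\bar z^bt^c+c(c-1)z^{a+1}\bar z^{b+1}t^{c-2}\big).
\]
By induction on $c$, the equation in \eqref{eq:phi} has a solution of the required form. That solution obeys the bound in \eqref{eq:phi}, so after subtracting it we may assume $T=0$.

For $\nu\in\{\frac12,\frac32,\dots\}$, write the Fourier mode of $\varphi$ of angular frequency $\nu$ as $z^\nu\psi(t,\varrho)$, where $\varrho=|z|$. Then
\[
\psi_{tt}+\psi_{\varrho\varrho}+\frac{2\nu+1}\varrho\psi_\varrho=0.
\]
So $\psi$ is a harmonic function on $\RR\times(\RR^{2\nu+2}\setminus\{0\})$, radial in the second variable. It is $\mathcal O(\varrho^{\kappa-1-\nu})=o(\varrho^{-2\nu})$ near $\varrho=0$, so the singularity is removable. The mean of $|\psi|$ over the ball of large radius $\Lambda$ is $\mathcal O(\Lambda^{\kappa-\nu+s})$. Hence $\psi$ is a polynomial in $t$ and $\varrho^2$, of degree at most $\kappa-\nu+m-1$ in $(t,\varrho)$. In particular it vanishes for large $\nu$.

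If $\nu\ge\kappa-1$, then $z^\nu\psi\in z^{\kappa-1}\Pl_m$. If $\nu<\kappa-1$, then $\psi(t,0)=0$, and the equation forces the coefficients of $\varrho^2,\varrho^4,\dots$ to vanish in turn. So $\varphi$ has the required form.

Finally, $W_j+e_jQ$ is a competitor in the definition of $E_m(p_j,r_j)$ for large $j$, and its error is $o(e_j)$. This contradicts the definition of $e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Lemmas~\ref{lem:cyl} and~\ref{lem:integer}, it remains to show that a cylindrical point $q$ of order $\kappa\notin\ZZ$ is a model point.

First, every $q'\in\Al$ near $q$ is also cylindrical of order $\kappa$. To see this, let $p_j\to q'$ in $\Al$ and $r_j\to0$. Apply \eqref{eq:approx} with $m=1$ at the point of $\Al$ nearest to $p_j+r_jy$, and then apply \eqref{eq:whitney}. This shows that
\[
|r_j^{1-\kappa}v(p_j+r_jy)-\omega_{\ell_j}(y)|\to0\quad\text{locally uniformly},\qquad \ell_j=dW^1_{p_j}.
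\]
A subsequence of $\ell_j$ tends to a map $\ell$ of rank two. It is null at $q'$ because the limit form is harmonic off $\ker\ell$. The Hausdorff convergence follows from $|v|\asymp\dist(\cdot,\Al)^{\kappa-1}$.

Thus Lemmas~\ref{lem:jets} and~\ref{lem:decay} apply, for every $m$, near each point of one compact neighborhood of $q$ in $\Al$. By (b), $W_p^{m+1}$ and $W_p^m$ have the same $m$-jet at $p$ modulo $G$. We remove the ambiguity by requiring $dW^m_p(p)$ to be close to $dW^1_q$. By \eqref{eq:whitney} and Whitney's extension theorem, there is a smooth function $W$ with these jets along $\Al$ near $q$.

The function $W$ has rank two and vanishes on $\Al$. By \eqref{eq:approx}, $|v-\omega_W|=\mathcal O(\dist(\cdot,\Al)^k)$ for all $k$. The lower bound for $|v|$ then gives $\Al=\{W=0\}$ near $q$.

Use $z=W$ as a coordinate, and match the signs of $v$ and $\omega_z$. The closed form $v-\omega_z$ is flat, by interpolation with the elliptic bounds $|\nabla^kv|\le C_k|z|^{\kappa-1-k}$. Integrating around circles gives $v=d(\Re z^\kappa+E)$, where $E$ is flat and has the monodromy of $z^\kappa$. So $z^{-\kappa}E$ is single-valued and smooth, and \eqref{eq:absorb} with $\Phi=1$ gives a model coordinate.
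\end{proof}

\section{An obstruction in dimensions four and higher}

In this section we prove Theorem~\ref{thm:C}. On $\CC\times T^2$, with coordinates $z$ and $y,t\in\RR/2\pi\ZZ$, put
\[
L=4\p_z\p_{\bar z}+L',\qquad L'=\p_y^2+\p_t^2+\p_t.
\]
If $Lf=0$, then $df$ is harmonic for the conductivity $e^t\,\mathrm{Id}$, which is defined only locally. We construct $f$ so that this conductivity is forced, up to a constant, along the circle $C=\{z=0,\ y=0\}$.

\subsection{A rigid local solution}
For integers $k,l,m\ge0$ put
\[
F_{k,l,m}=\sum_{j\ge0}\frac{(-1/4)^jk!}{j!\,(k+j)!}\,z^{k+j}\bar z^j\,(L')^j\big(e^{imt}\sin^ly\big).
\]
The series converges everywhere, and $LF_{k,l,m}=0$. It has angular frequency $k$ in the $z$-plane. Write $(l)_j=l(l-1)\cdots(l-j+1)$. The lowest Taylor term of $F_{k,l,m}$ in $(z,\bar z,y)$ has degree $k+l$ and equals
\[
H_{k,l,m}=e^{imt}\Big(z^ky^l-\frac{(l)_2}{4(k+1)}z^{k+1}\bar zy^{l-2}+\frac{(l)_4}{32(k+1)(k+2)}z^{k+2}\bar z^2y^{l-4}-\cdots\Big).
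\]

Choose a set $\mathcal T$ of $75$ triples $(k,l,m)$ as follows. The values of $k$ are $20,40,\dots,1500$, each used once. Each pair $(k+l,m)\in\{1500,\dots,1504\}\times\{0,1,2\}$ occurs five times. Fix an odd integer $k_0>1510$, and put
\[
f_1=\Re\sum_{\mathcal T}F_{k,l,m},\qquad f=\Re(z^{k_0})+\delta f_1,\qquad\delta>0.
\]
Then $Lf=0$, and $df$ vanishes along $C$.

\begin{lemma}\label{lem:rigid}
No conductivity on a neighborhood of $C$ satisfies $\dv(\sigma\,df)=0$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ does. Choose the smooth function $\lambda>0$ for which the operator $R=\dv(\sigma\,d\,\cdot)-\lambda L$ has no $\p_z\p_{\bar z}$ term. Then $Rf=0$.

Give $z,\bar z,y$ weight $1$, their derivatives weight $-1$, and $t,\p_t$ weight $0$. Taylor expansion along $C$ gives $R\sim\sum_{w\ge-2}R_w$. We claim that $R_w=0$ for $w\le0$. Suppose instead that the first nonzero term $R_w$ has $w\le0$.

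The terms of $Rf$ of degree at most $1504$ come from $R_{-2},\dots,R_4$ applied to $\delta f_1$. These operators have coefficients of degree at most $6$, so they shift angular frequency by at most $8$. The frequencies $\pm k$ in $f_1$ are at least $20$ apart. Hence each $RF_{k,l,m}$ separately vanishes through degree $1504$. In particular,
\[
R_wH_{k,l,m}=0\qquad\text{for all }(k,l,m)\in\mathcal T.
\]

Fix a value of $t$ where $R_w\ne0$, and treat $z,\bar z$ as independent variables. Divide $R_w$ by the largest power of $\bar z$ that divides all its coefficients, and set $\bar z=0$. Evaluate at a point with $yz\ne0$ where some coefficient is nonzero, and divide by $e^{imt}z^ky^l$. Up to nonzero factors independent of $(k,l,m)$, the thirteen derivatives that can occur give the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
\p_z&\p_z^2&\p_y&\p_z\p_y&\p_y^2&\p_{\bar z}&\p_y\p_{\bar z}\\\hline
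k&k(k-1)&l&kl&(l)_2&\frac{(l)_2}{k+1}&\frac{(l)_3}{k+1}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\p_{\bar z}^2&\p_t&\p_t\p_z&\p_t\p_y&\p_t\p_{\bar z}&\p_t^2\\\hline
\frac{(l)_4}{(k+1)(k+2)}&m&mk&ml&\frac{m(l)_2}{k+1}&m^2
\end{array}
\]
So a nontrivial linear combination of these functions vanishes on $\mathcal T$. After multiplication by $(k+1)(k+2)$, it is a polynomial in $(k,\,k+l,\,m)$ of degrees at most $4$, $4$ and $2$. By the choice of $\mathcal T$ it vanishes identically. But the thirteen functions are linearly independent, as one sees by sorting them according to the factor $m^i(l)_j$. This proves the claim.

The coefficients of $\p_t^2$ and $\p_t$ in $R$ therefore vanish on $C$. Those of $\p_t\p_a$, for a normal coordinate $a$, vanish to second order. So along $C$,
\[
\sigma^{tt}=\lambda,\qquad \sum_a\p_a\sigma^{at}=0,\qquad \p_t\sigma^{tt}+\sum_a\p_a\sigma^{at}=\lambda.
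\]
Thus $\p_t\lambda=\lambda>0$ on a circle, which is impossible.
\end{proof}

\subsection{A transitive extension}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Sigma$ be the closed Riemann surface of $\eta^2=\xi^{k_0+2}-1$. The holomorphic form $d\xi/\eta$ has a single zero, of order $k_0-1$. A constant multiple of it equals $d(z^{k_0})$ on a coordinate disk $\{|z|<3\}$. Let $v_0$ be the real part of this multiple, pulled back to $M=\Sigma\times T^2$. It is harmonic for a product metric, hence transitive.

Let $\chi(z)$ be a cutoff supported in the disk and equal to $1$ for $|z|\le2$. Put $v=v_0+\delta\,d(\chi f_1)$. Cover the compact connected set $M'=M\setminus\{|z|<1\}$ by the interiors of finitely many $v_0$-positive tubes. For small $\delta$ these are also $v$-positive. So the zeros of $v$ lie in $\{|z|<1\}$, where $v=df$. Thus $v$ is pointwise intrinsically harmonic. By Lemma~\ref{lem:rigid} it is not intrinsically harmonic.

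We now check transitivity. Any two points of a positive tube are joined by a positive path that winds around many times. As $M'$ is connected, any two points of $M'$ are joined by a positive path.

Let $x\in\{|z|<1\}$ with $v(x)\ne0$. By Sard's theorem there is a short positive arc through $x$ whose endpoints $x_-,x_+$ lie on regular levels of $f$. The leaf through $x_\pm$ meets $M'$. Otherwise it would be a closed hypersurface in $D^2\times T^2$, and it would bound a compact region since $H_3(D^2\times T^2;\ZT)=0$. The maximum principle for $L$ would make $f$ constant on that region, contradicting the regularity of the level.

We obtain a loop through $x$ made of two positive arcs and two arcs in leaves. An arc in a leaf, followed by a positive arc, can be tilted into a positive arc with the same endpoints; compare \cite[Lemma 3.2]{CHY}. Smoothing and general position give an embedded positive loop through $x$. So $v$ is transitive.

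For $n>4$, pull $v$ back to $M\times T^{n-4}$. It remains transitive and pointwise intrinsically harmonic. If a global conductivity solved \eqref{eq:div}, we could average it over $T^{n-4}$. Its block along $M$ would then contradict Lemma~\ref{lem:rigid}.
\end{proof}

\appendix
\section{A harmonic form that is not locally $\star$-exact}

In this appendix we prove Proposition~\ref{prop:flux}. We insert shrinking branch ellipses at a sequence of Morse zeros, following the construction of Chen and He \cite[Section 3]{CH}. The additional point is that the flux around each ellipse is nonzero for \emph{every} metric that makes the form harmonic.

We use Yan's ellipsoidal model \cite{Yan}, which has the following classical description. Up to sign and rotation, a nondegenerate harmonic quadratic form on $\RR^3$ is $P=(\alpha+\beta)x_3^2-\alpha x_1^2-\beta x_2^2$ with $\alpha,\beta>0$. Let $V$ be the Newtonian potential of a positive multiple of the density $(1-x_1^2/a^2-x_2^2/b^2)^{1/2}$ on an elliptical disk $\mathcal D\subset\{x_3=0\}$. For suitable choices, $V=c-\alpha x_1^2-\beta x_2^2$ on $\mathcal D$. The function $u=c+P-V$ then vanishes on $\mathcal D$ and has positive normal derivative on both sides of its interior. Continued across $\mathcal D$ with a change of sign, $du$ is a nondegenerate $\ZT$ harmonic $1$-form branched along $\p\mathcal D$.

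We also use a way of correcting small errors. Let $O$ be a connected open set on which $v\ne0$ and $\I$ is nontrivial, and fix a compact set $K\subset O$. Since $H^3_c(O;\I)=0$, every $\I$-valued density $e$ supported in $K$ equals $\dv Y$, with $Y$ supported in a fixed compact subset of $O$. The usual proof along finite chains of balls makes $Y$ depend continuously and linearly on $e$ in $C^\infty$. Moreover $Y=\tau v$ for the single-valued symmetric tensor
\[
\tau=|v|^{-2}(Y\otimes v+v\otimes Y)-|v|^{-4}(Y\cdot v)\,v\otimes v.
\]
So a small error in \eqref{eq:div} supported in $K$ is removed by a small change of $\sigma$ supported in $O$.

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Take a closed Riemann surface $\Sigma$ with a holomorphic quadratic differential that has a simple zero and a double zero. Let $v_0$ be the real part of its square root, pulled back to $M=\Sigma\times S^1$. It is harmonic for a product metric, and its line bundle is nontrivial. Near the double zero we may assume that the metric is Euclidean in coordinates $(x,y,t)$ and that $v_0=d(x^2-y^2)$.

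Choose a smooth function $\zeta(t)$ with distinct critical points $t_j\to0$, $t_j\ne0$, near each of which it is a nonconstant quadratic polynomial. Near the circle $x=y=0$, replace the form and the conductivity by
\[
d\big(x^2-y^2+\epsilon\zeta(t)\big),\qquad \operatorname{diag}\big(1-\tfrac\epsilon2\zeta'',1,1\big).
\]
These satisfy \eqref{eq:div}. Cut off the change in $(x,y)$ and, for small $\epsilon$, correct the error as above. We obtain a harmonic pair $(v_1,\sigma_1)$ with total zero set $\Al_1$. There are disjoint closed balls $B_j$ centered at $(0,0,t_j)$, on each of which $\sigma_1$ is constant and $v_1=dP_j$ for a nondegenerate harmonic quadratic form $P_j$.

In $B_j$, after a linear change of coordinates and a choice of sign, replace $dP_j$ by
\[
d\big(P_j-\chi_j\,\epsilon_j^2V_j(\cdot/\epsilon_j)\big),
\]
with a change of sign across the disk $\mathcal D_j$ carrying the rescaled density. Here $V_j$ is the potential associated with $P_j$, and $\chi_j$ is a cutoff in $B_j$ equal to $1$ near $\frac12B_j$. The error in \eqref{eq:div} is supported in a fixed annulus and tends to zero in $C^\infty$ as $\epsilon_j\to0$. Correct it by a tensor $\tau_j$ supported in the complement of $\Al_1\cup\frac12B_j\cup\bigcup_{i\ne j}B_i$. This complement is open and connected, and $\I$ is nontrivial on it.

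If the $\epsilon_j$ decrease fast enough, then $\sigma_1+\sum\tau_j$ converges in $C^\infty$ to a conductivity, and the resulting form $v$ has $|v|,|\nabla v|\in L^2$. So $v$ is $\ZT$ harmonic. Its singular set consists of that of $v_0$, the ellipses $\p\mathcal D_j$, and their limit point.

Now let $g$ be any metric making $v$ harmonic on a neighborhood $U$ of $\Al$. Then $B_j\subset U$ for large $j$. On $B_j\setminus\mathcal D_j$ the form $v$ is bounded and single-valued. Its potential is constant on $\mathcal D_j$ and increases away from it on both sides. Stokes' theorem gives
\[
\int_{\p B_j}\star_gv=2\int_{\mathcal D_j}|v|_g\,dA_g>0.
\]
Hence $\star_gv$ is not exact on $U\setminus\Sl$. For $n>3$, take the product with $T^{n-3}$ and integrate over $\p B_j\times T^{n-3}$.
\end{proof}

\end{document}
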